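\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

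\title[The Universality Threshold for Block Matrices]{Random Walks on Finite Groups and the Universality Threshold for Cokernels of Random Integer Block Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random $n\times(n+u)$ integer matrix made of independent $\eps$-balanced blocks of width at most $w$ and height at most $h$. We show that, at each prime $p$, the threshold for Cohen--Lenstra universality of its cokernel is $\eps n\asymp wh+(w+h)\log n$. Once $\eps n\ge C_pwh$, we give an exact necessary and sufficient condition. In particular, the bounds $w=O(n^{\alpha_1})$, $h=O(n^{\alpha_2})$, $\eps=\Omega(n^{-\beta})$ guarantee universality if and only if $\alpha_1+\alpha_2+\beta<1$; Gorokhovsky proved that $2\alpha_1+\alpha_2+2\beta<1$ suffices. The moments of the cokernel can diverge in our range, so we compute them after conditioning on a likely event. We also sharpen Gorokhovsky's bound for time-inhomogeneous random walks on finite groups.
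\end{abstract}

\maketitle

\section{Introduction}

This paper asks how large the dependent blocks of a random integer matrix can be before its cokernel stops following the Cohen--Lenstra distribution. The question is tied to random walks on finite groups, and we begin with those.

Let $\mu_1,\dots,\mu_n$ be probability measures on a finite group $G$, let $\nu_n=\mu_1*\dots*\mu_n$, and let $\pi$ be the uniform distribution. Write $K_i=\langle\supp\mu_i\rangle$, and let $\sigma_i$ be the second-largest singular value of convolution by $\mu_i$ on $L^2(K_i)$. Saloff-Coste and Z\'u\~niga \cite{SZ07} bounded $\|\nu_n-\pi\|_{L^2}$ by $\prod_i\sigma_i$ when every $K_i$ is $G$. Gorokhovsky \cite[Theorem 1.1]{Gor24} allowed the $K_i$ to be proper subgroups, and obtained a sum of such products over a generating family of normal subgroups. The sum can be replaced by its largest term.

\begin{theorem}\label{thm:intro-walks}
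Let $\mathcal S$ be a nonempty family of nontrivial normal subgroups that together generate $G$. Then
\[
\|\nu_n-\pi\|_{L^2}\le\Big(1-\frac1{|G|}\Big)^{1/2}\max_{N\in\mathcal S}\ \prod_{i:\,N\subseteq K_i}\sigma_i .
\]
\end{theorem}

This is a short application of Plancherel's formula. Theorem~\ref{thm:walks} is a more general form, in which equality can hold.

Our main result concerns cokernels. Fix $u\ge0$. Let $\lambda_u$ be the law of $Y=\prod_pY_p$, where the $Y_p$ are independent finite abelian $p$-groups with
\[
\PP[Y_p\cong B]=\frac1{|B|^u|\Aut(B)|}\prod_{k>u}(1-p^{-k}).
\]
Wood \cite{Woo19} proved that the cokernel of an $n\times(n+u)$ matrix converges weakly to $\lambda_u$ if the entries are independent and each lies in any given class modulo any prime with probability at most $1-\eps$. Nguyen and Wood \cite{NW22} allowed $\eps n/\log n\to\infty$. For square matrices, Lee \cite{Lee25} (over $\F_p$) and Jung, Lee and Yu \cite{JLY26} reached $\eps n\ge c\log n$ with $c>1$, and Shen \cite{She26} reached the optimal condition $\eps n-\log n\to\infty$. Lee and Park \cite{LP26} let $\eps$ vary from column to column.

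Wood \cite[Open Problem 3.10]{Woo23} asked for extensions to dependent entries. Rajagopal \cite{Raj26} treats independent columns whose entries become independent after a change of basis. We study the model of \cite{Gor24}, which puts no such structure on the dependence. A random element of an abelian group is \emph{$\eps$-balanced} if each coset of each proper subgroup has probability at most $1-\eps$. A random integer matrix is \emph{$(w,h,\eps)$-balanced} if its columns can be partitioned into parts of size at most $w$, and its rows into parts of size at most $h$, so that the resulting blocks are independent and each block is $\eps$-balanced in its additive group. Gorokhovsky \cite[Theorem 1.2]{Gor24} proved weak convergence to $\lambda_u$ when
\[
w=O(n^{\alpha_1}),\qquad h=O(n^{\alpha_2}),\qquad\eps=\Omega(n^{-\beta}),\qquad 2\alpha_1+\alpha_2+2\beta<1 .
\]
To our knowledge this is the best previous result for blocks of unbounded size.

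From now on $w=w_n$ and $h=h_n$ are integers in $[1,n]$, and $\eps=\eps_n\in(0,1/4]$. (Balancedness is preserved when $\eps$ is decreased.) We call $(w,h,\eps)$ \emph{universal at} a set of primes $\cP$ if every sequence $M_n$ of $(w_n,h_n,\eps_n)$-balanced $n\times(n+u)$ matrices satisfies
\[
\lim_{n\to\infty}\PP[\coker(M_n)\otimes\Z/a\Z\cong B]=\PP[Y\otimes\Z/a\Z\cong B]
\]
for all finite abelian groups $B$ and all $a\ge1$ whose prime factors lie in $\cP$. Universality at the set of all primes is the conclusion of Gorokhovsky's theorem. Given a prime $p$, put
\[
\kappa_d=1+p^{-1}+\dots+p^{1-d},\qquad q_d=1-\eps\kappa_d .
\]

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For each finite set of primes $\cP$ there is a constant $C_\cP$ with the following property. If $\eps n\ge C_\cP wh$ for large $n$, then $(w,h,\eps)$ is universal at $\cP$ if and only if, for every $p\in\cP$,
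\begin{equation}\label{eq:criterion}
\frac nh\,p^h\,q_w^{\,n/w}\longrightarrow0\qquad\text{and}\qquad\frac nw\,p^w\,q_h^{\,n/h}\longrightarrow0 .
\end{equation}
\item Whenever $(w,h,\eps)$ is universal at $p$, we have
\[
\liminf_{n\to\infty}\frac{\eps n}{wh}\ge\Big(1-\frac1p\Big)^2,\qquad n\,q_w^{\,n/w}\to0,\qquad n\,q_h^{\,n/h}\to0 .
\]
\end{enumerate}
\end{theorem}

The first quantity in \eqref{eq:criterion} is, up to a constant factor, the largest possible expected number of linear relations modulo $p$ among rows that belong to a single part. The second is its analogue for columns. For $w=h=1$ the criterion reads $\eps n-\log n\to\infty$, which is Shen's condition. For general blocks it has the following consequences.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item There are constants $C'_p$ such that universality at $p$ holds if $\eps n\ge C'_p(wh+(w+h)\log n)$ for large $n$, and holds only if $\eps n\ge\frac1{13}(wh+(w+h)\log n)$ for large $n$.
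\item If $\min(w,h)=o(\log n)$, then universality at $p$ is equivalent to \eqref{eq:criterion}, with no further hypothesis.
\item Universality at all primes holds if
\[
\frac{\eps n}{wh}\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\eps n}{\max(w,h)\log n}>1 .
\]
It holds only if the lower limit of the first ratio is at least $1$ and, when $\eps\to0$, the same is true of the second.
\item Let $0\le\alpha_1,\alpha_2,\beta<1$. The bounds $w=O(n^{\alpha_1})$, $h=O(n^{\alpha_2})$, $\eps=\Omega(n^{-\beta})$ guarantee universality at all primes if and only if $\alpha_1+\alpha_2+\beta<1$.
\end{enumerate}
\end{corollary}

For instance, with $\eps$ constant, square blocks may have any side $o(n^{1/2})$, where \cite{Gor24} allows $n^\alpha$ with $\alpha<1/3$.

One constant is left undetermined. We do not decide universality at $p$ when $\eps n/wh$ lies between $(1-1/p)^2$ and $C_{\{p\}}$, a case that can arise only if $w$ and $h$ are both at least of order $\log n$. Our proof gives $C_{\{p\}}=O(p^4\log p)$, and we do not know whether an absolute constant suffices.

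The proofs in \cite{Woo19,Gor24} show that $\E[\#\Sur(\coker M_n,G)]\to|G|^{-u}$ for each finite abelian $G$. This is false in the range of Theorem~\ref{thm:main} (Remark~\ref{rmk:diverge}). We instead remove a few columns and show that the remaining matrix $M'$ has, with high probability, no kernel vector that behaves badly. We then compute moments using only the removed columns.

The main step is an induction on $G$. Suppose that a map $f\colon\Z^n\to G$ kills $M'$, and that its reduction modulo a subgroup of order $p$ sends blocks of columns to nearly uniform elements. Then Parseval's identity gives the same for $f$, up to a loss that depends on $p$ but not on $G$. A fixed fraction of the steps of the associated random walk makes up this loss. A first moment bound then shows that $f$ is typical, so the loss does not accumulate as $G$ grows.

Several tools are borrowed. The block model and its interpretation as a random walk come from \cite{Gor24}, and the moment method and the separation of sparse maps from \cite{Woo19}. Symmetric Fourier sums over left and right vectors are used in \cite{Lee25,JLY26}. Exposing the last columns separately is familiar from \cite{Map13,NW22}, and truncated moments are used for ranks of sparse matrices in \cite{CGH22}.

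\subsection{Notation and Terminology}

The $L^2$ norm on a finite set is taken with respect to counting measure. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. A \emph{$\cP$-group} is a finite abelian group whose order has all its prime factors in $\cP$. Characters take values in the unit circle. If $f\in\Hom(\Z^n,G)$ and $A$ is an $n\times d$ integer matrix, then $fA\in G^d$ lists the images of the columns of $A$. We identify $\Hom(\Z^n,\F_p)$ with row vectors, and reduce integer matrices modulo $p$ whenever they act on vectors over $\F_p$.

\section{Random Walks}

We first prove a stronger form of Theorem~\ref{thm:intro-walks}, keeping the notation that precedes it.

\begin{theorem}\label{thm:walks}
Let $\{e\}=N_0<N_1<\dots<N_k=G$ be normal subgroups of $G$, and let $I_j=\{i\mid N_j\subseteq K_iN_{j-1}\}$. For $i\in I_j$, let $\sigma_{i,j}$ be the second-largest singular value of convolution by the image of $\mu_i$ on $L^2(K_iN_{j-1}/N_{j-1})$. Then
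\[
\|\nu_n-\pi\|_{L^2}^2\le\sum_{j=1}^k\frac{[G:N_{j-1}]-[G:N_j]}{|G|}\prod_{i\in I_j}\sigma_{i,j}^2 .
\]
\end{theorem}

In \cite[Theorem 2.1]{Gor24} the numerators are $[G:N_{j-1}]-1$, and a step is counted only if $K_iN_{j-1}=N_j$.

\begin{proof}
As in the upper bound lemma of Diaconis and Shahshahani \cite{DS81}, Plancherel's formula gives
\[
\|\nu_n-\pi\|_{L^2}^2\le\frac1{|G|}\sum_{\rho\ne1}(\dim\rho)^2\prod_i\|\hat\mu_i(\rho)\|_{\rm op}^2 ,
\]
where $\rho$ runs over irreducible unitary representations. Each factor in the product is at most $1$. Given $\rho$, let $j$ be least with $N_j\not\subseteq\ker\rho$. The $N_j$-fixed vectors form a proper subrepresentation, so they vanish. For $i\in I_j$, the restriction of $\rho$ to $K_iN_{j-1}/N_{j-1}$ is therefore a sum of nontrivial irreducible representations, and $\|\hat\mu_i(\rho)\|_{\rm op}\le\sigma_{i,j}$. Finally, the sum of $(\dim\rho)^2$ over the $\rho$ with a given $j$ is $[G:N_{j-1}]-[G:N_j]$.
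\end{proof}

\begin{example}
Let each $\mu_i$ be a mixture of the point mass at $e$ and the uniform measure on one of the $N_j$. Then every $\hat\mu_i(\rho)$ is a nonnegative scalar, and equality holds in Theorem~\ref{thm:walks}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:intro-walks}]
Take the successive products of the members of $\mathcal S$ as the $N_j$, omitting repetitions. Passing to a quotient only discards representations, so $\sigma_{i,j}\le\sigma_i$. The coefficients in Theorem~\ref{thm:walks} sum to $1-1/|G|$.
\end{proof}

The walks in Section~\ref{sect:universality} have balanced steps, and we need more precise information about them. For a random element $X$ of an abelian group and a character $\chi$, let $X'$ be an independent copy of $X$ and put
\[
\psi_X(\chi)=1-|\E\chi(X)|^2=\tfrac12\,\E|\chi(X-X')-1|^2 .
\]

\begin{lemma}\label{lem:balanced}
Let $X$ be $\eps$-balanced.
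\begin{enumerate}
\item If $\chi$ has prime order $p$, then $\psi_X(\chi)\ge8\eps/p^2$, and so $|\E\chi(X)|\le e^{-4\eps/p^2}$.
\item We have $\psi_X(\bar\chi)=\psi_X(\chi)$ and $\psi_X(\chi\chi')^{1/2}\le\psi_X(\chi)^{1/2}+\psi_X(\chi')^{1/2}$. In particular $\psi_X(\chi^p)\le p^2\psi_X(\chi)$.
\item If $X$ takes values in $\F_p^d$ and $U$ is an affine subspace of codimension $c\ge1$, then $\PP[X\in U]\le q_c$.
\item We have $\max(\frac12,e^{-4\eps})\le1-2\eps\le q_d\le1-\eps$ for $d\ge1$, and $q_d\le q_w^{d/w}$ for $d\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), with probability at least $\eps$ we have $\chi(X-X')\ne1$, and then $|\chi(X-X')-1|\ge4/p$. Part (2), familiar from Hal\'asz's method \cite{Hal77}, is the triangle inequality in $L^2$. For (3), there are $(p^c-1)/(p-1)$ hyperplanes containing $U$, and a point outside $U$ lies outside exactly $p^{c-1}$ of them. Summing over these hyperplanes gives $p^{c-1}\PP[X\notin U]\ge\eps(p^c-1)/(p-1)$. For (4), note that $1\le\kappa_d\le2$. Also $q_d=1-\eps'+\eps'p^{-d}$ with $\eps'=\eps p/(p-1)$, which is log-convex in $d$ and equals $1$ at $d=0$.
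\end{proof}

The next lemma gives three bounds on point probabilities. The first loses a constant in the exponent. The other two have the exact rate $q_d^s$, for short walks and for walks in high dimension respectively.

\begin{lemma}\label{lem:return}
Let $Z_1,\dots,Z_s$ be independent and $\eps$-balanced in $\F_p^d$, and let $Q=\max_z\PP[Z_1+\dots+Z_s=z]$.
\begin{enumerate}
\item With $x=4\eps s/p^2$, we have $Q\le p^{-d}+(1-p^{-d})e^{-x}\le e^{-\min(x,d)/3}$.
\item If $\eps s\le1/4$, then $Q\le q_d^s+2\eps^2s^2$.
\item If $D,J$ are positive integers with $DJ\le d/2$, then $Q\le(q_d+2\eps2^{-d/2}+2\eps/D)^s+D^{-J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality follows from Fourier inversion and Lemma~\ref{lem:balanced}(1). The function $-\log(p^{-d}+(1-p^{-d})e^{-x})$ is concave and increasing in $x$, and vanishes at $0$. At $x=d$ it is at least $-\log(2^{-d}+(1-2^{-d})e^{-d})\ge d/3$. This gives the second inequality.

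(2) We use the two-point reduction of \cite{Lee25}. Put $y=1-q_d\le2\eps$. Every atom of $Z_i$ is at most $1-y$, and the extreme laws with this property have two atoms, of masses $1-y$ and $y$. So we may assume that $Z_i$ equals a fixed $z_i$ with probability $1-y$. If $z=\sum z_i$, then reaching $z$ requires either no deviation from the $z_i$ or at least two, which has probability at most $(1-y)^s+\binom s2y^2$. Any other $z$ requires a deviation, which has probability at most $sy\le\frac12\le(1-y)^s$.

(3) Let $q=q_{\lceil d/2\rceil}\le q_d+2\eps2^{-d/2}$ and $\bar q=q+(1-q)/D$. Write $S_t=Z_1+\dots+Z_t$. We prove by induction on $t$ that for $0\le j\le J$ and every affine subspace $U$ of dimension at most $jD$,
\[
\PP[S_t\in U]\le B_{t,j}:=\bar q^{\,t}+D^{j-J}.
\]
The case $j=0$, $t=s$ is what we need. The claim is trivial if $t=0$ or $j=J$.

Otherwise, let $\phi(z)=\PP[S_{t-1}\in U-z]$. This is at most $B_{t-1,j}$, and it is constant on cosets of the direction space of $U$. Let $E$ be the union of $D$ cosets on which $\phi$ is largest. Both $E$ and $U-E$ lie in affine subspaces of dimension at most $(j+1)D\le d/2$. Hence $\PP[Z_t\in E]\le q$. Moreover the $D$ largest values of $\phi$ sum to $\PP[S_{t-1}\in U-E]\le B_{t-1,j+1}$, so outside $E$ we have $\phi\le B_{t-1,j+1}/D$. Since $B_{t-1,j+1}/D\le B_{t-1,j}$,
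\[
\PP[S_t\in U]=\E\phi(Z_t)\le qB_{t-1,j}+(1-q)B_{t-1,j+1}/D=B_{t,j}.\qedhere
\]
\end{proof}

\section{Universality for Random Groups}\label{sect:universality}

We use the moment method in the following form \cite[Theorem 3.1, Lemma 3.2]{Woo19}. For $Y\sim\lambda_u$ and finite abelian $G$ we have $\E[\#\Sur(Y,G)]=|G|^{-u}$. If $X_n$ are random finitely generated abelian groups with $\E[\#\Sur(X_n,G)]\to|G|^{-u}$ for all $G$ of exponent dividing $a$, then $\PP[X_n\otimes\Z/a\Z\cong B]\to\PP[Y\otimes\Z/a\Z\cong B]$ for every $B$.

Conditioning on an event of probability tending to $1$ does not change a limiting distribution. So the sufficiency of \eqref{eq:criterion} is a consequence of the next theorem.

\begin{theorem}\label{thm:moments}
Let $\cP$ be a finite set of primes, and let $C$ be sufficiently large in terms of $p_*=\max\cP$. Suppose that $\eps n\ge Cwh$ for large $n$ and that \eqref{eq:criterion} holds for each $p\in\cP$. Let $M_n$ be $(w,h,\eps)$-balanced $n\times(n+u)$ matrices. Then there are events $\mathcal E_n$ with $\PP[\mathcal E_n]\to1$ such that, for every $\cP$-group $G$,
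\[
\lim_{n\to\infty}\E[\#\Sur(\coker M_n,G)\mid\mathcal E_n]=|G|^{-u}.
\]
\end{theorem}

These hypotheses are in force through Section~\ref{sect:moments}. We write $M=M_n$ and $m=n+u$, and take $n$ large. Every lower bound that we impose on $C$ depends only on $p_*$, and never on $G$.

\subsection{Balanced matrices}

The image of an $\eps$-balanced element under a surjective homomorphism is $\eps$-balanced. So is a tuple of independent $\eps$-balanced elements: a proper subgroup of the product meets some factor in a proper subgroup, and we can condition on the other coordinates. We may therefore merge parts of the two partitions. After doing so, at most one row part has size at most $h/2$, and at most one column part has size at most $w/2$, while the bounds $h$ and $w$ still hold. We call these the \emph{fine} parts.

Let $\rho_n\to0$ be the largest of the quantities in \eqref{eq:criterion} for $p\in\cP$. Since $p^h\ge h$ and $p^w\ge w$, we have $nq_w^{n/w}\to0$ and $nq_h^{n/h}\to0$. By Lemma~\ref{lem:balanced}(4), these two limits imply
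\begin{equation}\label{eq:log}
\eps n\ge\tfrac14\max(w,h)\log n\qquad\text{for large }n.
\end{equation}
Choose integers $b=b_n\to\infty$ with $b\le\log\log n$ and $8^b\rho_n\to0$, and set $H=\max(h,b)$ and $W=\max(w,b)$. By \eqref{eq:log},
\[
H,W\to\infty,\qquad H,W=o(n),\qquad\eps n\ge CHW .
\]
Greedily merge the fine parts into \emph{coarse} row parts with sizes in $[H,3H)$ and coarse column parts with sizes in $[W,3W)$. Fix one coarse column part $T$. Let $M'$ be $M$ with these columns removed, and let $m'=m-|T|$.

\subsection{Bounds modulo a prime}

Fix $p\in\cP$. Choose $\delta>0$, depending only on $p$, so that for large $n$ at most $e^{n/8}$ vectors in $\F_p^m$ have at most $\delta n$ nonzero entries. A row vector is \emph{sparse} if it is nonzero on at most $\delta n/h$ fine row parts. A column vector is \emph{sparse} if it is nonzero on at most $\delta n/w$ fine column parts. There are at most $e^{n/8}$ sparse vectors of each kind.

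\begin{lemma}\label{lem:sparse}
The expected number of nonzero sparse $f\in\F_p^n$ with $fM'=0$ tends to $0$. So does the expected number of nonzero sparse $v\in\F_p^m$ with $Mv=0$.
\end{lemma}

\begin{proof}
We prove the first statement. The second is the same argument for the transpose, with no columns removed. Put $\Delta=\eps n/w$, so that $\Delta\ge Ch$ and $\Delta\ge\frac14\log n$. Since $p^t-1\le(t/h)p^h$ for $t\le h$, the number of $f$ that are nonzero on exactly $s$ fine parts is at most $N^s/s!$, where $N=2(n/h)p^h$. For such an $f$, the components of $fM'$ in the different fine column parts are independent. In a part of size $d$, the component is a sum of $s$ independent $\eps$-balanced elements of $\F_p^d$.

Let $x=4\eps s/p^2$. As $\min(x,d)\ge d\min(x/w,1)$ and $m'\ge3n/4$, Lemma~\ref{lem:return}(1) gives
\[
\PP[fM'=0]\le\max\big(e^{-s\Delta/p^2},\,e^{-n/4}\big).
\]
The terms $e^{-n/4}$ contribute at most $e^{-n/8}$ in total. For $C\ge2p^2\log p$,
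\[
\frac{N^s}{s!}e^{-s\Delta/p^2}\le\Big(\frac{2en}{s}\,e^{-\Delta/2p^2}\Big)^s .
\]
Put $\gamma=1/(16p^2)$. If $s\ge n^{1-\gamma}$ or $\Delta\ge4p^2\log n$, the right side is at most $(2en^{-\gamma})^s$, and these terms sum to $o(1)$.

It remains to treat $s<n^{1-\gamma}$ and $\Delta<4p^2\log n$. Then
\begin{equation}\label{eq:short}
\eps s\le4p^2wn^{-\gamma}\log n .
\end{equation}
We use only the fine column parts of $M'$ of size $d>w/2$. There are at most $3n/w$ of them. For each we bound the quantity $Q$ of Lemma~\ref{lem:return} by $q_d^s$ times a correction factor.

If $w\le n^{\gamma/2}$, then $\eps s=o(1/\log n)$, and Lemma~\ref{lem:return}(2) gives $Q\le q_d^s(1+4\eps^2s^2)$. The product of the corrections is at most $\exp(12s\cdot\eps s\Delta)\le2^s$.

If $w>n^{\gamma/2}$, take $D=\lceil n^{\gamma/4}\rceil$ and $J=\lfloor d/2D\rfloor\ge w/5D$. By \eqref{eq:short} we have $4\eps s+\log n=o(J)$, so $D^{-J}\le q_d^s/n$. Also $2^{-d/2}\le1/D$. Lemma~\ref{lem:return}(3) gives $Q\le q_d^s(1+8\eps/D)^s(1+1/n)$. The product of the corrections is at most $\exp(24s\Delta/D+3)\le50^s$.

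The parts in use have total size at least $n-3W-w\ge n-(3b+1)w$. By Lemma~\ref{lem:balanced}(4), in both cases
\[
\PP[fM'=0]\le\big(50\cdot2^{3b+1}q_w^{n/w}\big)^s .
\]
The remaining terms therefore sum to at most $\sum_{s\ge1}(200\cdot8^b\rho_n)^s=o(1)$.
\end{proof}

\begin{lemma}\label{lem:modp}
\leavevmode
\begin{enumerate}
\item Uniformly for non-sparse $f\in\F_p^n$, we have $\PP[fM'=0]\le p^{-n}e^{o(n)}$.
\item With high probability, the columns of $M'$ are linearly independent modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:return}(1) with $x\ge4\delta\eps n/(p^2h)$. This tends to infinity by \eqref{eq:log}, and is at least $2w\log p$ if $C$ is large. A fine column part of size $d$ thus contributes a factor at most $p^{-d}(1+e^{-x/2})$, and $m'=n-o(n)$.

(2) By Lemma~\ref{lem:sparse} it suffices to exclude non-sparse $v\in\F_p^{m'}$ with $M'v=0$. With $\zeta=e^{2\pi i/p}$, their expected number is
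\[
p^{-n}\sum_{f\in\F_p^n}\ \sum_{v\text{ non-sparse}}\E\zeta^{fM'v}.
\]
The term $f=0$ contributes at most $p^{m'-n}=p^{u-|T|}=o(1)$.

If $f$ and $v$ are both non-sparse, the functional $M'\mapsto fM'v$ is nonzero on at least $\delta^2n^2/wh$ fine blocks. Then $|\E\zeta^{fM'v}|\le\exp(-4\delta^2Cn/p^2)\le p^{-3n}$ for large $C$, and these terms contribute $o(1)$.

For sparse $f\ne0$, write the inner sum as the sum over all $v$ minus the sum over sparse $v$. The former is $p^{m'}\PP[fM'=0]$, and contributes $o(1)$ by Lemma~\ref{lem:sparse}. The latter contributes at most $p^{-n}e^{n/4}=o(1)$ in absolute value.
\end{proof}

\subsection{Bounds for most maps}

From here on, parts and blocks are coarse. Split the row parts into three classes $I_1,I_2,I_3$ of nearly equal size. Then
\begin{equation}\label{eq:classes}
|I_\tau|\ge\frac n{12H},\qquad\eps|I_\tau|\ge\frac{CW}{12}\qquad(\tau=1,2,3).
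\end{equation}
Let $X_{ij}$ be the blocks of $M$, and let $M_j$ be the submatrix formed by the $j$th column part. Write $M_j=A_j^1+A_j^2+A_j^3$, where $A_j^\tau$ agrees with $M_j$ in the rows of class $I_\tau$ and is zero elsewhere.

The matrix $A_j^\tau$ may vanish with probability $e^{-O(W)}$, which is too large when $G$ is large. The following lemma removes all such concentration by discarding one unlikely event. It is a truncated form of Odlyzko's subspace bound \cite{Odl88}.

\begin{lemma}\label{lem:truncation}
For each $K\ge1$ there is $\eta>0$ such that the following holds for large $n$. Let $A=A_j^\tau$ have $d$ columns. There is an event $\Gamma$, determined by $A$, with $\PP[\Gamma]\ge1-e^{-W}$ and
\begin{equation}\label{eq:truncation}
\PP[\Gamma\text{ and }Av\in U]\le e^{-KW}
\end{equation}
for all $p\in\cP$, all nonzero $v\in\F_p^d$, and all affine subspaces $U\subseteq\F_p^n$ of dimension at most $\eta n$.
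\end{lemma}

\begin{proof}
Put $I=I_\tau$ and $\Lambda=\eps|I|\ge CW/12\ge W$. Choose an integer $L\ge e^{4K+8}$, and set $\theta=1/(2L^2+2)$ and $\eta=\theta/(12L^2)$. Fix $p$ and $v$. The components $x_i$ ($i\in I$) of $x=Av$ are independent, and each is $\eps$-balanced in a space of dimension at least $H$. Call an affine subspace of such a space \emph{small} if its dimension is at most $\theta H$.

Call $i$ \emph{diffuse} if $\PP[x_i\notin V]\ge L\eps$ for every small $V$. If $i$ is not diffuse, start with a small subspace $E_i$ such that $\PP[x_i\notin E_i]<L\eps$. As long as some small $V$ has $\PP[x_i\in V\setminus E_i]>\eps/L$, replace $E_i$ by $E_i\cup V$. This stops after at most $L^2$ steps. The affine span of the final set $E_i$ has dimension less than $(L^2+1)(\theta H+1)<H$, so $E_i$ lies in a hyperplane. Thus
\begin{equation}\label{eq:spread}
\eps\le\PP[x_i\notin E_i]<L\eps,\qquad\PP[x_i\in V\setminus E_i]\le\eps/L\quad\text{for all small }V .
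\end{equation}

Let $U$ be as in the statement. We may assume that it is contained in the coordinate subspace belonging to $I$. Order $I$. Among the vectors in the direction space of $U$ whose components before $i$ vanish, the $i$th components form a space of some dimension $d_i$, and $\sum d_i=\dim U$. Given the components of $x$ before $i$, the values of $x_i$ compatible with $x\in U$ form an affine subspace of dimension $d_i$ or the empty set. Integrating from the last index to the first, we get, for any nonnegative functions $\omega_i$,
\begin{equation}\label{eq:flag}
\E\Big[1_U(x)\prod_i\omega_i(x_i)\Big]\le\prod_i\ \max_{\dim V=d_i}\E[1_V(x_i)\omega_i(x_i)].
\end{equation}
By \eqref{eq:classes}, at most $\eta n/\theta H\le|I|/L^2$ indices have $d_i>\theta H$.

Suppose that at least half of the indices are diffuse. Then \eqref{eq:flag} with $\omega_i=1$ gives $\PP[x\in U]\le e^{-L\Lambda/4}\le e^{-KW}$, and we let $\Gamma_{p,v}$ be the sure event.

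Otherwise, let $S$ count the non-diffuse $i$ with $x_i\notin E_i$, and let $\Gamma_{p,v}=\{S\ge\Lambda/4\}$. Since $\E S\ge\Lambda/2$, Chernoff's bound shows that $\Gamma_{p,v}$ fails with probability at most $e^{-\Lambda/16}$. Let $\omega_i=L$ outside $E_i$ for non-diffuse $i$, and $\omega_i=1$ in all other cases. By \eqref{eq:spread}, the $i$th factor in \eqref{eq:flag} is at most $1+\eps$ if $d_i\le\theta H$, and is always at most $1+L^2\eps$. Hence $\E[L^S1_U(x)]\le e^{2\Lambda}$, and
\[
\PP[\Gamma_{p,v}\text{ and }x\in U]\le e^{2\Lambda}L^{-\Lambda/4}\le e^{-KW}.
\]

Finally let $\Gamma=\bigcap_{p,v}\Gamma_{p,v}$. It fails with probability at most $|\cP|\,p_*^{3W}e^{-CW/192}$. This is at most $e^{-W}$ when $C$ is large in terms of $p_*$, whatever the value of $K$.
\end{proof}

For $\tau=1,2$, let $\Gamma_j^\tau$ be the intersection of these events over the integers $K\le K_n$, where $K_n\to\infty$ sufficiently slowly. Then $\Gamma_j^\tau$ satisfies \eqref{eq:truncation} for each fixed $K$ and all large $n$. The event $\Gamma_j=\Gamma_j^1\cap\Gamma_j^2$ has probability $1-o(1)$, uniformly in $j$.

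Let $G$ be a $\cP$-group and $f\in\Hom(\Z^n,G)$, with restriction $f_i$ to the $i$th row part. If the $j$th column part has size $d$ and $\chi$ is a character of $G^d$, write $\chi f_i$ for the character $X\mapsto\chi(f_iX)$ of the group in which $X_{ij}$ takes values. Put
\[
R_j^\tau(f)=\sum_{z\in G^d}\PP[\Gamma_j^\tau\text{ and }fA_j^\tau=z]^2 .
\]

\begin{definition}
The map $f$ is \emph{good} if for every column part $j$, of size $d$,
\begin{enumerate}[label=(\alph*)]
\item $R_j^\tau(f)\le e^W|G|^{-d}$ for $\tau=1,2$, and
\item for each nontrivial character $\chi$ of $G^d$, at least half of the $i\in I_3$ satisfy $\psi_{X_{ij}}(\chi f_i)\ge2\eps/p_*^2$.
\end{enumerate}
It is \emph{wide} if, for each character $\xi$ of $G$ of prime order, $\xi\circ f_i$ is nontrivial for at least half of the $i\in I_3$.
\end{definition}

\begin{lemma}\label{lem:most}
For each $\cP$-group $G$ there is $c>0$ such that, for large $n$, all but at most $e^{-cn}|G|^n$ maps in $\Hom(\Z^n,G)$ are good.
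\end{lemma}

\begin{proof}
Take $f$ uniformly at random, independently of everything else. There are only $e^{o(n)}$ choices of $j$, $\tau$ and $\chi$, so we may fix them.

(a) Choose $K$ with $|\cP|\,p_*^{3W}e^{-KW}\le|G|^{-3W}$, let $\eta$ be given by Lemma~\ref{lem:truncation}, and put $r=\lfloor\eta n/3W\rfloor$. Let $A_1,A_1',\dots,A_r,A_r'$ be independent copies of $A_j^\tau$, and $D_t=A_t-A'_t$. Then $\E[R_j^\tau(f)^r]$ is the probability that all $2r$ copies satisfy $\Gamma_j^\tau$ and that $fD_t=0$ for all $t$.

Call $t$ \emph{free} if, for every $p\in\cP$, the columns of $D_t$ are linearly independent over $\F_p$ modulo the span of the columns of $D_1,\dots,D_{t-1}$. That span has dimension at most $\eta n$. Condition on the earlier copies and on $A_t'$. By \eqref{eq:truncation} and a union bound over $p$ and $v$, the probability that $A_t$ satisfies $\Gamma_j^\tau$ and $t$ is not free is at most $|G|^{-d}$.

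The columns of all the free $D_t$ together are independent modulo each prime dividing $|G|$. Their images under $f$ are therefore independent and uniform, so each free $t$ contributes a factor $|G|^{-d}$. Integrating over $t=r,\dots,1$ in turn gives $\E[R_j^\tau(f)^r]\le(2|G|^{-d})^r$. By Markov's inequality, (a) fails with probability at most $(2e^{-W})^r\le e^{-\eta n/4}$.

(b) Write $\chi=(\chi_1,\dots,\chi_d)$, and let $G_0\ne G$ be the intersection of the kernels of the $\chi_t$. If the $i$th row part has size $h_i$, then $\chi f_i$ is uniform in a group of characters isomorphic to $(G/G_0)^{h_i}$. This group has a subgroup isomorphic to $(\Z/p\Z)^{h_i}$ for some $p\in\cP$. Two distinct characters in one coset of that subgroup have a ratio of order $p$. By Lemma~\ref{lem:balanced}(1) and (2), they cannot both have $\psi_{X_{ij}}<2\eps/p_*^2$. So the inequality in (b) fails for a given $i$ with probability at most $2^{-H}$, independently for different $i$. It fails for more than half of $I_3$ with probability at most $2^{|I_3|-H|I_3|/2}\le2^{-n/24+o(n)}$.
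\end{proof}

The next lemma drives the induction. Only a quotient of $f$ is assumed to be good.

\begin{lemma}\label{lem:extension}
Let $G$ be a $\cP$-group and $Z$ a subgroup of prime order $p$. Suppose that $f\in\Hom(\Z^n,G)$ is wide and that its reduction $g\in\Hom(\Z^n,G/Z)$ is good. Then for every column part $j$, of size $d$,
\begin{equation}\label{eq:equidistribution}
\Big|\,|G|^d\,\PP[\Gamma_j\text{ and }fM_j=0]-\PP[\Gamma_j]\,\Big|\le e^{-W}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial character of $G^d$. We claim that $\psi_{X_{ij}}(\chi f_i)\ge2\eps/p_*^4$ for at least half of the $i\in I_3$. If $\chi^p$ is nontrivial, it factors through $(G/Z)^d$, and the claim follows from (b) for $g$ and Lemma~\ref{lem:balanced}(2). If $\chi^p$ is trivial, then some component of $\chi$ has order $p$. Since $f$ is wide, $\chi f_i$ has order $p$ for at least half of the $i\in I_3$, and Lemma~\ref{lem:balanced}(1) applies. Consequently
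\[
|\E\chi(fA_j^3)|\le\exp\Big(-\frac{\eps|I_3|}{2p_*^4}\Big)\le\exp\Big(-\frac{CW}{24p_*^4}\Big).
\]

For $\tau=1,2$ put $F_\tau(\chi)=\E[1_{\Gamma_j^\tau}\,\chi(fA_j^\tau)]$. Reducing modulo $Z$ can only increase the sum of squares $R_j^\tau$. Parseval's identity and (a) for $g$ therefore give
\[
\sum_\chi|F_\tau(\chi)|^2=|G|^dR_j^\tau(f)\le|G|^dR_j^\tau(g)\le p^de^W .
\]
By Fourier inversion and independence, the left side of \eqref{eq:equidistribution} is
\[
\Big|\sum_{\chi\ne1}F_1(\chi)F_2(\chi)\,\E\chi(fA_j^3)\Big|\le p_*^{3W}e^W\exp\Big(-\frac{CW}{24p_*^4}\Big),
\]
where we used the Cauchy--Schwarz inequality. This is at most $e^{-W}$ if $C\ge24p_*^4(3\log p_*+2)$.
\end{proof}

\subsection{Bounds for the rest of the maps}

We now show that no exponentially small set of maps is likely to contain a surjection that kills $M'$.

\begin{proposition}\label{prop:avoid}
Let $G$ be a nontrivial $\cP$-group.
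\begin{enumerate}
\item Let $c>0$, and let $\mathcal B_n\subseteq\Sur(\Z^n,G)$ be deterministic sets with $|\mathcal B_n|\le e^{-cn}|G|^n$. With high probability, no $f\in\mathcal B_n$ satisfies $fM'=0$.
\item With high probability, every $f\in\Sur(\Z^n,G)$ with $fM'=0$ satisfies \eqref{eq:equidistribution} for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $G=\F_p$, part (1) follows from Lemmas~\ref{lem:sparse} and~\ref{lem:modp}(1). Apply it to the nonzero vectors that vanish on more than half of the parts in $I_3$, of which there are at most $2^{|I_3|}p^{n-n/24}$. With high probability none of them kills $M'$, for any $p\in\cP$. On this event, every surjection onto a $\cP$-group that kills $M'$ is wide.

We prove (2) and (1) together by induction on $|G|$. Choose $Z\le G$ of prime order. Let $\mathcal F$ be the deterministic set of wide surjections $\Z^n\to G$ whose reduction modulo $Z$ is good. If $G/Z$ is trivial, then the reduction is always good. Otherwise, Lemma~\ref{lem:most} and part (1) for $G/Z$ show that with high probability every surjection onto $G/Z$ that kills $M'$ is good. In either case, with high probability every surjection onto $G$ that kills $M'$ lies in $\mathcal F$. Now (2) follows from Lemma~\ref{lem:extension}.

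For (1), it remains to exclude $f\in\mathcal B_n\cap\mathcal F$. Let $\ell\le m/W=o(n)$ be the number of column parts of $M'$. By Markov's inequality there are $\gamma_n\to0$ for which the event $\mathcal G$, that at most $\gamma_n\ell$ of the corresponding $\Gamma_j$ fail, has high probability. Let $f\in\mathcal F$. Sum over the possible sets of failures, and apply \eqref{eq:equidistribution} to each of the other column parts, which are independent. This gives
\[
\PP[\mathcal G\text{ and }fM'=0]\le2^\ell\cdot2^\ell\,|G|^{-m'+3W\gamma_n\ell}=|G|^{-n}e^{o(n)} .
\]
The sum over $f\in\mathcal B_n\cap\mathcal F$ is at most $e^{-cn+o(n)}$.
\end{proof}

\subsection{Computing the moments}\label{sect:moments}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Enumerate the nontrivial $\cP$-groups up to isomorphism as $G_1,G_2,\dots$. Let $\mathcal A_n$ be the event that the columns of $M'$ are independent modulo each $p\in\cP$ and that the conclusion of Proposition~\ref{prop:avoid}(2) holds for $G_1,\dots,G_{r_n}$. This event is determined by $M'$. If $r_n\to\infty$ slowly enough, then $\PP[\mathcal A_n]\to1$. Let $M_T$ and $\Gamma_T$ be the submatrix and the event belonging to the part $T$. They are independent of $M'$. Put $\mathcal E_n=\mathcal A_n\cap\Gamma_T$.

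Fix $G$, take $n$ large, and condition on a value of $M'$ in $\mathcal A_n$. Then $\coker(M')\otimes\Z/|G|\Z$ is free of rank $n-m'=|T|-u$, and this rank tends to infinity. So there are $(1+o(1))|G|^{|T|-u}$ surjections $f\colon\Z^n\to G$ with $fM'=0$. By \eqref{eq:equidistribution}, each of them satisfies
\[
\PP[fM_T=0\mid\Gamma_T]=(1+o(1))|G|^{-|T|}.
\]
The surjections from $\coker M$ to $G$ correspond to those $f$ that also kill $M_T$. Their conditional expected number is $(1+o(1))|G|^{-u}$, uniformly in the value of $M'$.
\end{proof}

\subsection{Sharpness}

All of the necessary conditions come from one construction, in which the blocks have rank at most one modulo $p$.

\begin{example}\label{ex:rank-one}
Fix $p$. Define an $r\times d$ block by $X=\xi xy^{\mathsf T}+pB$, with $\xi,x,y,B$ independent. Here $\xi\in\{0,1\}$ has mean $\eps\kappa_r\kappa_d\le1$, the vectors $x$ and $y$ are uniform among the nonzero vectors with entries in $\{0,\dots,p-1\}$, and $B$ is a uniform $0$--$1$ matrix.

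This block is $\eps$-balanced. It suffices to check nonzero linear functionals modulo each prime. At a prime other than $p$, the term $pB$ ensures that no value has probability greater than $1/2$. Modulo $p$, a nonzero functional has the form $\xi x^{\mathsf T}Ly$ with $L\ne0$. It is nonzero with probability $\eps\kappa_d\PP[Ly\ne0]$, which lies in $[\eps,1/2]$.

For linearly independent $f,f'\in\F_p^r$, a direct count gives
\begin{equation}\label{eq:rank-one}
\PP[fX=0]=q_d,\qquad\PP[fX=f'X=0]=1-\eps\kappa_d(1+1/p).
\end{equation}
For $r\le h$ and $d\le w$, let $M(r,d)$ be the $n\times m$ matrix made of independent blocks of this kind, of size $r\times d$ except in the last block row and column, where they may be smaller. It is $(w,h,\eps)$-balanced.
\end{example}

\begin{proposition}\label{prop:necessary}
Suppose that $(w,h,\eps)$ is universal at $p$. Then the conclusions of Theorem~\ref{thm:main}(2) hold. If moreover $\eps n\ge(p\log p)wh$ for large $n$, then \eqref{eq:criterion} holds.
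\end{proposition}

\begin{proof}
The moments of $Y\sim\lambda_u$ give
\begin{equation}\label{eq:tail}
\PP[\dim(Y\otimes\F_p)\ge t]\le|\mathrm{GL}_t(\F_p)|^{-1}\le4p^{-t^2}.
\end{equation}
Suppose that one of the matrices $M(r,d)$ has $k\to\infty$ block rows of full height, each of which has linearly dependent rows modulo $p$ with probability $\theta$. We claim that $k\theta\to0$. If not, then $k\theta\ge c>0$ along a subsequence. The block rows are independent, so with probability at least $e^{-c}c^{t+u}/(t+u)!-o(1)$ at least $t+u$ of them are dependent. The cokernel modulo $p$ then has dimension at least $t$, which contradicts \eqref{eq:tail} for large $t$. The same argument applies to block columns.

In $M(r,w)$, a fixed nonzero $f\in\F_p^r$ kills a given block row of full height with probability
\[
\theta_1\ge q_w^{\lceil m/w\rceil}\ge2^{-u-1}q_w^{n/w}.
\]
Taking $r=1$ gives $nq_w^{n/w}\to0$. The column version gives $nq_h^{n/h}\to0$. Hence \eqref{eq:log} holds, and $n/h$ and $n/w$ tend to infinity.

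The rank of $M(h,w)$ modulo $p$ is at most the number of blocks with $\xi=1$, so its expectation is at most $(1+o(1))(1-1/p)^{-2}\eps n^2/wh$. Universality forces this expectation to be $(1-o(1))n$. This proves the remaining conclusion of Theorem~\ref{thm:main}(2).

Now assume that $\eps n\ge(p\log p)wh$, and take $r=h$. By \eqref{eq:rank-one}, two independent vectors both kill a block row with probability at most $\theta_1e^{-\eps n/pw}\le\theta_1p^{-h}$. The number $N$ of lines in $\F_p^h$ satisfies $p^{h-1}\le N\le p^h$. Bonferroni's inequality gives
\[
\theta\ge N\theta_1-\tfrac12N^2p^{-h}\theta_1\ge\tfrac12p^{h-1}\theta_1 .
\]
Since $\lfloor n/h\rfloor\theta\to0$, the first limit in \eqref{eq:criterion} follows. The second is the column version.
\end{proof}

\begin{remark}\label{rmk:diverge}
Theorem~\ref{thm:moments} is false without the conditioning. Suppose that $\eps=Cwh/n\le1/8$ and $w,h=o(n)$. Then $M(h,w)$ vanishes modulo $p$ with probability at least $(1-4\eps)^{\lceil n/h\rceil\lceil m/w\rceil}\ge e^{-9Cn}$. Its $\F_p^t$-moment therefore tends to infinity as soon as $t\log p>9C$. If $C$ is large and $\min(w,h)\ge\log n$, its cokernel nevertheless has the universal limit at $p$.
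\end{remark}

\subsection{Weak convergence and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_\cP\ge p_*\log p_*$ be large enough for Theorem~\ref{thm:moments}. If \eqref{eq:criterion} holds for all $p\in\cP$, apply the moment method to the law of $\coker M_n$ conditioned on $\mathcal E_n$. This law is within $o(1)$ of the unconditioned law in total variation, so universality at $\cP$ follows. The converse and part (2) are Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first quantity in \eqref{eq:criterion} is at most $np^he^{-\eps n/w}$, and the second is at most $np^we^{-\eps n/h}$. Both tend to zero under the sufficient conditions in (1), with $C_p'$ large, and in (3). Each modulus $a$ involves only finitely many primes, so Theorem~\ref{thm:main}(1) gives sufficiency in both cases.

For necessity in (1), Theorem~\ref{thm:main}(2) gives $\eps n\ge wh/5$ for large $n$, together with \eqref{eq:log}. For necessity in (3), apply Theorem~\ref{thm:main}(2) at every prime and let $p\to\infty$, using $q_d\ge1-\eps p/(p-1)$.

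For (2), both \eqref{eq:criterion} and universality imply \eqref{eq:log}. When $\min(w,h)=o(\log n)$, this forces $\eps n/wh\to\infty$, so Theorem~\ref{thm:main}(1) applies.

In (4), sufficiency is a case of (3). If $\alpha_1+\alpha_2+\beta\ge1$, take $w=\lceil n^{\alpha_1}\rceil$, $h=\lceil n^{\alpha_2}\rceil$ and $\eps=n^{-\beta}/8$. Then $\eps n/wh\le1/8$, and universality fails at every prime by Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
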